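\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of H\"older continuity for kinetic equations]
{A short proof of H\"older continuity for kinetic Fokker--Planck equations
with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of the H\"older continuity of
  $L^2$ weak solutions to kinetic Fokker--Planck equations with bounded
  measurable coefficients. It rests on two estimates, both in $L^2$.
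  One is the energy estimate. The other says that a sub-solution lies
  below its average along some explicit polynomial curves, up to an
  error controlled by its velocity gradient. At small scales this gives
  local boundedness through a linear recursion, and at unit scale it
  gives the decrease of oscillation. We need no gain of integrability,
  no fundamental solution and no intermediate value lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and its history}

This paper is about the kinetic Fokker--Planck equation
\begin{equation}\label{eq:main}
  \partial_t f + v\cdot\nabla_x f = \nabla_v\cdot(A\nabla_v f)
\end{equation}
for a function $f$ of $z=(t,x,v)\in\R\times\R^d\times\R^d$. All that is
known of the symmetric matrix $A=A(z)$ is that it is measurable and that
\begin{equation}\label{eq:ellipticity}
  0<\lambda I\le A\le\Lambda I .
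\end{equation}
This is the situation met in nonlinear kinetic models, where $A$ depends
on the solution.

When $A=I$, solutions are smooth in all variables although diffusion
acts on $v$ alone. This follows from Kolmogorov's explicit kernel
\cite{kolmogorov}, or from H\"ormander's theorem \cite{hormander}. When
$A$ is rough but nothing depends on $x$, solutions are H\"older
continuous by the theory of De Giorgi \cite{degiorgi} and Nash
\cite{nash}. The theorem below covers degeneracy and roughness together.

For $z_0=(t_0,x_0,v_0)$ and $R>0$, let
\[
  Q_R(z_0)=(t_0-R^2,t_0)\times B_{R^3}(x_0)\times B_R(v_0),
  \qquad Q_R=Q_R(0),
\]
and write $Y=\partial_t+v\cdot\nabla_x$. A \emph{sub-solution} in a
cylinder $Q$ is a function $g\in L^2(Q)$, of any sign, such that
$\nabla_v g\in L^2_{\mathrm{loc}}(Q)$ and
$Yg\le\nabla_v\cdot(A\nabla_v g)$ in the sense of distributions. We call
$f$ a \emph{solution} if $f$ and $-f$ are sub-solutions. A constant is
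\emph{universal} if it depends only on $d,\lambda,\Lambda$.

\begin{theorem}[H\"older continuity]\label{thm:holder}
  There is a universal $\alpha\in(0,1)$ with the following property. If
  $0<R_1<R_0$ and $f$ is a solution of \eqref{eq:main} in
  $Q_{R_0}(z_0)$, then, after modification on a null set,
  \[
    \|f\|_{C^\alpha(Q_{R_1}(z_0))}\le C\,\|f\|_{L^2(Q_{R_0}(z_0))},
  \]
  where $C$ depends only on $d,\lambda,\Lambda,R_0,R_1$ and $|v_0|$.
\end{theorem}

The norm on the left is the Euclidean H\"older norm in $(t,x,v)$. By
uniform continuity the estimate extends to the closed cylinder, and in
particular to the final time $t_0$.

Theorem~\ref{thm:holder} is the main result of Imbert and Mouhot
\cite{im}. Their proof uses averaging lemmas, Moser's iteration, a
Gehring lemma, and an intermediate value lemma obtained by compactness;
see also \cite{gv,gimv}. Earlier, Pascucci and Polidoro \cite{pp} had
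proved local boundedness and Wang and Zhang \cite{wz09,wz11} H\"older
continuity, with the help of Kolmogorov's kernel. The logarithmic method
of \cite{wz09,wz11} was simplified in \cite{gi}, and a related one is
developed in \cite{dh}. Nash's approach is carried out in \cite{dn}. The
book \cite{imbert} gives a general account of the subject.

The shortest proofs known to us use trajectories, which Guerand and
Mouhot \cite{gm} introduced to prove a Poincar\'e inequality. Their
construction was improved by Niebel and Zacher \cite{nz}, and then by
Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci \cite{adglmr}, who
also observed that it yields a gain of integrability. Dietert, Mouhot,
Niebel and Zacher \cite{dmnz} found trajectories with the critical
scaling, and obtained the sharp Sobolev inequality by mollifying along
them; see also \cite{niebel}. The resulting proof, for which we refer to
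the lecture notes \cite{bm}, has two halves. A gain of integrability and
a nonlinear iteration give local boundedness. A Poincar\'e inequality,
an intermediate value lemma and a count of level sets then give the
decrease of oscillation.

We show that, besides the energy estimate, one inequality is enough for
both halves. It reads
\begin{equation}\label{eq:intro}
  \|(g-M_\rho g)_+\|_{L^2}\le C\rho\,\|\nabla_v g\|_{L^2},
\end{equation}
where $g$ is a sub-solution and $M_\rho$ is an averaging operator. The
proof becomes simpler in three ways.
\begin{itemize}
\item Inequality \eqref{eq:intro} has the same exponent on both sides
  and need not respect the kinetic scaling. We can therefore use
  polynomial curves, and prove it by one integration by parts with
  bounded coefficients. There is no singular kernel to estimate.
\item Local boundedness follows directly from \eqref{eq:intro}, through
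  the linear recursion $E_{k+1}\le C2^{-k}E_k$. The gain of
  integrability is not needed.
\item The decrease of oscillation follows from one application of
  \eqref{eq:intro}, with $\rho=1$, to the mean of $N$ dyadic truncations
  of the solution. This replaces the intermediate value lemma, and
  requires no separate estimate for a logarithm.
\end{itemize}
In exchange, the argument does not give the sharp exponents and
constants of \cite{dmnz}, and we do not discuss the Harnack inequality.

Several ideas are borrowed. Up to a change of parameter, our curves are
driven by power-law forces as in \cite{adglmr}, and averaging along
curves is the kinetic mollification of \cite{dmnz}. Thus
\eqref{eq:intro} is an easy variant of the estimates in those papers,
and our contribution lies in the way Theorem~\ref{thm:holder} is deduced
from it. Splitting a function into a bounded part and a part that is
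small in $L^2$ is the idea behind Nash's inequality \cite{nash}. The
truncations are De Giorgi's, and levels that adapt to the solution
appear in the work of Kilpel\"ainen and Mal\'y \cite{km}. Finally, our
sum of truncations is a piecewise linear substitute for the logarithm of
Moser \cite{moser} and Kruzhkov \cite{kruzhkov}, and it plays the role
that the logarithm has in \cite{wz09,gi}.

\subsection{Plan of the paper}

In Section~\ref{sec:mean} we prove the energy estimate and
\eqref{eq:intro}, and we deduce that sub-solutions are locally bounded
from above. Section~\ref{sec:osc} contains the decrease of oscillation.
The usual scaling argument that leads from there to
Theorem~\ref{thm:holder} is written out in Appendix~\ref{sec:appendix}.
No result from the works cited above is used. Suprema and oscillations
are essential ones, and outside the appendix $C$ and $c$ denote positive
universal constants.

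\section{Mean value inequality and local upper bounds}
\label{sec:mean}

Given $z=(t,x,v)$ and $a,b\in\R^d$, consider the curve
\begin{equation}\label{eq:curve}
  \gamma=\gamma(r,a,b;z)
  =\bigl(t-r^3,\ \ x-r^3v-3r^4a-3r^5b,\ \ v+4ra+5r^2b\bigr),
  \qquad r\ge0,
\end{equation}
which starts from $z$ and runs backwards in time. Fix a non-negative
$\phi\in C_c^\infty(B_8\times B_8)$ with integral $1$, equal to a
positive constant on $B_7\times B_7$. For $0<\rho\le1$, define
\[
  M_\rho g(z)=\frac1\rho\int_\rho^{2\rho}\!\!\int_{\R^{2d}}
  g\bigl(\gamma(r,a,b;z)\bigr)\,\phi(a,b)\dd a\dd b\dd r .
\]
If $z\in Q_R$ with $R\le1$, and if $r\le2\rho$ and $|a|,|b|\le8$, the
three components of $\gamma-z$ are bounded by $8\rho^3$, $1160\rho^3$
and $224\rho$ respectively. Hence
\begin{equation}\label{eq:stay}
  \gamma(r,a,b;z)\in Q_{R+\kappa\rho},\qquad\text{where }\kappa=224 .
\end{equation}

\begin{theorem}[Mean value inequality]\label{thm:mean}
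  Let $R,\rho\in(0,1]$ and let $g$ be a sub-solution in
  $Q_{R+\kappa\rho}$. Then
  \[
    \|(g-M_\rho g)_+\|_{L^2(Q_R)}
    \le C\rho\,\|\nabla_v g\|_{L^2(Q_{R+\kappa\rho})}.
  \]
\end{theorem}

We prove it in Section~\ref{ss:proof}, after two elementary lemmas.

\subsection{Regularisation and the energy estimate}

The material of this subsection is standard. To justify computations
with a sub-solution $g$ in a cylinder $Q$, take a non-negative
$\eta\in C_c^\infty(\R^{2d+1})$ with integral $1$ and set
$\eta_\eps(z)=\eps^{-3d-1}\eta(t/\eps,x/\eps,v/\eps^2)$. Define
\[
  g_\eps=g*\eta_\eps,\qquad
  H_\eps=(A\nabla_v g)*\eta_\eps,\qquad
  e_\eps=g*(v\cdot\nabla_x\eta_\eps).
\]
Then $Yg_\eps=(Yg)*\eta_\eps+e_\eps$. So on any compact subset of $Q$,
for small $\eps$, these smooth functions satisfy
\begin{equation}\label{eq:smooth}
  Yg_\eps\le\nabla_v\cdot H_\eps+e_\eps .
\end{equation}
Since $\|v\cdot\nabla_x\eta_\eps\|_{L^1}=O(\eps)$, we also have
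\begin{equation}\label{eq:conv}
  (g_\eps,\nabla_v g_\eps,H_\eps,e_\eps)\to
  (g,\nabla_v g,A\nabla_v g,0)\quad\text{in }L^2_{\mathrm{loc}}(Q).
\end{equation}

\begin{lemma}[Energy estimate for truncations]\label{lem:energy}
  Let $g$ be a sub-solution in $Q_R$ and let $\ell\in\R$. Then
  $h=(g-\ell)_+$ is a sub-solution in $Q_R$, and for $0<R'<R$,
  \[
    \|\nabla_v h\|_{L^2(Q_{R'})}\le\frac{C}{R-R'}\,\|h\|_{L^2(Q_R)} .
  \]
\end{lemma}

\begin{proof}
  Let $\Phi$ be smooth and convex, with $\Phi''$ bounded and $\Phi'\ge0$
  on an interval containing the values of $g$. Let
  $0\le\psi\in C_c^\infty(Q_R)$. Multiply \eqref{eq:smooth} by
  $\Phi'(g_\eps)\psi\ge0$, integrate by parts, and let $\eps\to0$ along
  a sequence for which $g_\eps\to g$ almost everywhere. By
  \eqref{eq:conv},
  \begin{equation}\label{eq:chain}
    \int\Phi''(g)\,(A\nabla_v g\cdot\nabla_v g)\,\psi
    +\int\Phi'(g)\,A\nabla_v g\cdot\nabla_v\psi
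    \le\int\Phi(g)\,Y\psi .
  \end{equation}
  Drop the first term, which is non-negative. Let $\Phi$ tend uniformly
  to $(\cdot-\ell)_+$, with $0\le\Phi'\le1$ and
  $\Phi'\to\mathbf 1_{(\ell,\infty)}$ pointwise. Since
  $\nabla_v h=\mathbf 1_{\{g>\ell\}}\nabla_v g$, the limit says that $h$
  is a sub-solution.

  We may now use \eqref{eq:chain} for $h\ge0$, with $\Phi(s)=s^2$ and
  the test function $\psi^2$. By \eqref{eq:ellipticity} and Young's
  inequality,
  \[
    \lambda\int|\nabla_v h|^2\psi^2
    \le\int h^2\Bigl(2\psi\,Y\psi
    +\frac{4\Lambda^2}{\lambda}|\nabla_v\psi|^2\Bigr).
  \]
  Take for $\psi$ a product of cut-off functions of $t$, $x$ and $v$,
  with values in $[0,1]$ and equal to $1$ on
  $Q_{R'}\cap\{t<-\delta\}$, such that $|\nabla_v\psi|^2$ and $Y\psi$
  are at most $C(R-R')^{-2}$. This constant does not depend on $\delta$,
  because cutting off near $t=0$ contributes a non-positive term to
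  $Y\psi$. It remains to let $\delta\to0$.
\end{proof}

\subsection{Pointwise bounds for the averages}

Set $n=6d+3$, and let
\[
  Q^-=(-3,-2)\times B_1\times B_1
\]
be a copy of $Q_1$ lying in its past.

\begin{lemma}[Bounds for $M_\rho$]\label{lem:kernel}
  Let $R,\rho\in(0,1]$ and let $g\ge0$ be measurable. Then
  \begin{align}
    M_\rho g&\le C\rho^{-n}\int_{Q_{R+\kappa\rho}}g
      &&\text{in }Q_R,\label{eq:upper}\\
    M_1g&\ge c\int_{Q^-}g &&\text{in }Q_1.\label{eq:lower}
  \end{align}
\end{lemma}

\begin{proof}
  Fix $z$, and let $z'=(t',x',v')$ with $t'<t$. The equation
  $\gamma(r,a,b;z)=z'$ has exactly one solution, given by
  \[
    r^3=t-t',\quad ra=\tfrac53p-q,\quad r^2b=q-\tfrac43p,
    \qquad\text{where }p=\frac{x-x'}{t-t'}-v,\quad q=v'-v .
  \]
  The Jacobian of $(r,a,b)\mapsto\gamma$ has absolute value
  $3r^2(3r^6)^d$. Therefore
  \[
    M_\rho g(z)=\int_{\{\rho<r<2\rho\}}
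    \frac{\phi(a,b)}{3^{d+1}\rho\,r^{6d+2}}\;g(z')\dd z' ,
  \]
  and \eqref{eq:upper} follows from this and \eqref{eq:stay}. If
  $z\in Q_1$ and $z'\in Q^-$, then $1<r^3<3$, $|p|<3$ and $|q|<2$. Hence
  $1<r<2$ and $|a|,|b|<7$, which gives \eqref{eq:lower}.
\end{proof}

\subsection{Proof of the mean value inequality}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
  For a smooth function $u$ and a smooth $\R^d$-valued field $H$, the
  chain rule and \eqref{eq:curve} give
  \begin{align}
    -\partial_r\bigl[u(\gamma)\bigr]
      &=3r^2\,(Yu)(\gamma)-(4a+10rb)\cdot(\nabla_v u)(\gamma),
      \label{eq:id1}\\
    r^2\,(\nabla_v\cdot H)(\gamma)
      &=(\nabla_b-r\nabla_a)\cdot\bigl[H(\gamma)\bigr].
      \label{eq:id2}
  \end{align}
  Indeed, the components of $\gamma$ satisfy $\partial_r\gamma_t=-3r^2$
  and $\partial_r\gamma_x=-3r^2\gamma_v$, while
  $(\nabla_b-r\nabla_a)\gamma_x=0$ and
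  $(\nabla_b-r\nabla_a)\gamma_v=r^2I$.

  Let $K\subset Q_R$ be compact. By \eqref{eq:stay}, the points
  $\gamma(r,a,b;z)$ with $z\in K$, $0\le r\le2\rho$ and $|a|,|b|\le8$
  form a compact set $K'\subset Q_{R+\kappa\rho}$. Take $\eps$ so small
  that \eqref{eq:smooth} holds on $K'$, and set
  $G_\eps=|\nabla_v g_\eps|+|H_\eps|+|e_\eps|$. We use \eqref{eq:id1},
  \eqref{eq:smooth} and \eqref{eq:id2} in turn, and integrate by parts
  in $(a,b)$. For $z\in K$ and $0\le r\le2\rho$ this gives
  \begin{align*}
    -\partial_r\int g_\eps(\gamma)\,\phi\dd a\dd b
    &\le-3\int H_\eps(\gamma)\cdot(\nabla_b-r\nabla_a)\phi\dd a\dd b\\
    &\qquad+\int\bigl[3r^2e_\eps(\gamma)
      -(4a+10rb)\cdot(\nabla_v g_\eps)(\gamma)\bigr]\phi\dd a\dd b\\
    &\le C\int_{B_8\times B_8}G_\eps(\gamma)\dd a\dd b .
  \end{align*}
  The integral on the left equals $g_\eps(z)$ at $r=0$, and its mean
  over $r\in(\rho,2\rho)$ is $M_\rho g_\eps(z)$. Hence
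  \[
    g_\eps(z)-M_\rho g_\eps(z)\le C\int_0^{2\rho}\!\!\int_{B_8\times B_8}
    G_\eps\bigl(\gamma(r,a,b;z)\bigr)\dd a\dd b\dd r .
  \]
  For fixed $(r,a,b)$, the map $z\mapsto\gamma$ is affine with
  determinant $1$. So Minkowski's inequality yields
  \[
    \|(g_\eps-M_\rho g_\eps)_+\|_{L^2(K)}\le C\rho\,\|G_\eps\|_{L^2(K')},
  \]
  and it also shows that $M_\rho$ is bounded from $L^2(K')$ to $L^2(K)$.
  By \eqref{eq:conv} we can let $\eps\to0$, and the limit of $G_\eps$ is
  at most $(1+\Lambda)|\nabla_v g|$. Since $K$ is arbitrary, the theorem
  follows.
\end{proof}

\subsection{Local upper bounds for sub-solutions}

By Theorem~\ref{thm:mean}, very little of a sub-solution lies above the
supremum of its average. We cut it at that level and repeat.

\begin{theorem}[Upper bound for sub-solutions]\label{thm:sup}
  Every sub-solution $g$ in $Q_1$ satisfies
  \[
    \sup_{Q_{1/2}}g\le C\,\|g_+\|_{L^2(Q_1)} .
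  \]
\end{theorem}

\begin{proof}
  For $k\ge0$, let $r_k=\frac12+2^{-k-1}$ and
  $\rho_k=4^{-k}/(8\kappa)$, so that
  $r_{k+1}+\kappa\rho_k\le r_k-2^{-k-3}$. Starting from $\ell_0=0$,
  define
  \[
    g_k=(g-\ell_k)_+,\qquad E_k=\|g_k\|_{L^2(Q_{r_k})},\qquad
    \ell_{k+1}=\ell_k+\sup_{Q_{r_{k+1}}}M_{\rho_k}g_k .
  \]
  By \eqref{eq:upper} and the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:levels}
    0\le\ell_{k+1}-\ell_k\le C\,4^{nk}E_k .
  \end{equation}
  The choice of $\ell_{k+1}$ ensures that
  $g_{k+1}\le(g_k-M_{\rho_k}g_k)_+$ in $Q_{r_{k+1}}$. Thus
  Theorem~\ref{thm:mean} and Lemma~\ref{lem:energy} give
  \[
    E_{k+1}\le C\,4^{-k}\,\|\nabla_v g_k\|_{L^2(Q_{r_{k+1}+\kappa\rho_k})}
    \le C_1\,2^{-k}E_k
  \]
  with $C_1$ universal. It follows that
  $E_k\le C_1^k\,2^{-k(k-1)/2}E_0$. By \eqref{eq:levels}, the levels
  $\ell_k$ increase to a limit
  \[
    \ell\le CE_0\sum_{k\ge0}(4^nC_1)^k\,2^{-k(k-1)/2}\le CE_0 .
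  \]
  Finally $\|(g-\ell)_+\|_{L^2(Q_{1/2})}\le E_k\to0$, so that $g\le\ell$
  almost everywhere in $Q_{1/2}$.
\end{proof}

\section{The decrease of oscillation}\label{sec:osc}

We now use Theorem~\ref{thm:mean} with $R=\rho=1$. Set
$R_*=2(1+\kappa)$.

\begin{lemma}[Decrease of oscillation]\label{lem:osc}
  There is a universal $\mu\in(0,1)$ such that every bounded solution
  $f$ in $Q_{R_*}$ satisfies
  \[
    \osc_{Q_{1/2}}f\le\Bigl(1-\frac\mu2\Bigr)\osc_{Q_{R_*}}f .
  \]
\end{lemma}

Unless $f$ is constant, an affine change of unknown makes its infimum
and supremum in $Q_{R_*}$ equal to $-1$ and $1$. One of $f$ and $-f$ is
non-positive on at least half of $Q^-$. So it is enough to prove the
next statement.

\begin{lemma}[Decrease of the supremum]\label{lem:sup}
  There is a universal $\mu\in(0,1)$ such that, if $f\le1$ is a
  sub-solution in $Q_{R_*}$ and
  \[
    |\{f\le0\}\cap Q^-|\ge\tfrac12|Q^-|,
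  \]
  then $f\le1-\mu$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
  For an integer $N\ge1$ to be chosen, let
  \[
    w_k=\bigl(1-2^k(1-f)\bigr)_+,\qquad w=\frac1N\sum_{k=1}^Nw_k .
  \]
  We have $1\ge w_1\ge\dots\ge w_N\ge0$, and all these functions vanish
  where $f\le0$. By Lemma~\ref{lem:energy}, each $w_k$ is a sub-solution
  with $\|\nabla_v w_k\|_{L^2(Q_{1+\kappa})}\le C$. By linearity $w$ is a
  sub-solution too.

  \smallskip\noindent\textbf{The gradient of $w$ is small.}
  Since $\nabla_v w_k=2^k\,\mathbf 1_{\{f>1-2^{-k}\}}\nabla_v f$, at each
  point the non-zero terms among $|\nabla_v w_1|,\dots,|\nabla_v w_N|$
  form a geometric progression of ratio $2$. Their sum is at most twice
  the largest of them. Hence
  $|\nabla_v w|^2\le4N^{-2}\sum_{k=1}^N|\nabla_v w_k|^2$, and so
  \begin{equation}\label{eq:small}
    \|\nabla_v w\|_{L^2(Q_{1+\kappa})}\le\frac C{\sqrt N}.
  \end{equation}

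  \smallskip\noindent\textbf{The average of $w$ stays away from $1$.}
  The function $1-w$ is non-negative, and it equals $1$ on at least half
  of $Q^-$. By \eqref{eq:lower}, there is a universal $\theta\in(0,1)$,
  independent of $N$, such that
  \begin{equation}\label{eq:gap}
    1-M_1w=M_1(1-w)\ge\theta\quad\text{in }Q_1 .
  \end{equation}

  \smallskip\noindent\textbf{Conclusion.}
  Apply Theorem~\ref{thm:sup} to the sub-solution $w-1+\theta$, and then
  use \eqref{eq:gap}, Theorem~\ref{thm:mean} and \eqref{eq:small}:
  \[
    \sup_{Q_{1/2}}\,(w-1+\theta)\le C\|(w-1+\theta)_+\|_{L^2(Q_1)}
    \le C\|(w-M_1w)_+\|_{L^2(Q_1)}\le\frac C{\sqrt N}.
  \]
  Choose a universal $N$ for which the right-hand side is at most
  $\theta/2$. Then
  \[
    1-2^N(1-f)\le w_N\le w\le1-\frac\theta2\quad\text{in }Q_{1/2},
  \]
  which is the claim with $\mu=2^{-N-1}\theta$.
\end{proof}

\begin{remark}
  The symmetry of $A$ has played no role. The proofs use only that
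  $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ for all
  $\xi\in\R^d$.
\end{remark}

\appendix

\section{Decrease of oscillation implies H\"older continuity}
\label{sec:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
  Write $U=Q_{R_1}(z_0)$ and normalise $\|f\|_{L^2(Q_{R_0}(z_0))}=1$. In
  this proof, $C$ may also depend on $R_0$, $R_1$ and $|v_0|$.

  For $z_1=(t_1,x_1,v_1)$ and $r>0$, the map
  \[
    T(t,x,v)=(t_1+r^2t,\ x_1+r^3x+r^2t\,v_1,\ v_1+rv)
  \]
  sends each $Q_R$ onto $\tilde Q_{rR}(z_1)$, where
  \[
    \tilde Q_r(z_1)=\bigl\{t_1-r^2<t<t_1,\ \
    |x-x_1-(t-t_1)v_1|<r^3,\ \ |v-v_1|<r\bigr\}.
  \]
  The function $f\circ T$ solves \eqref{eq:main} with the matrix
  $A\circ T$, which satisfies \eqref{eq:ellipticity}.

  Fix $r_0\in(0,1]$, depending only on $R_0$, $R_1$ and $|v_0|$, such
  that $\tilde Q_{2r_0}(z_1)\subset Q_{R_0}(z_0)$ for all $z_1\in U$.
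  Theorem~\ref{thm:sup}, applied to $\pm f\circ T$ with $r=2r_0$, gives
  $|f|\le C$ in $\tilde Q_{r_0}(z_1)$. These open sets cover $U$, so
  $|f|\le C$ in $U$. By Lemma~\ref{lem:osc}, dividing a radius
  $r\le r_0$ by $2R_*$ multiplies the oscillation of $f$ in
  $\tilde Q_r(z_1)$ by at most $1-\mu/2$. Define the universal exponent
  $\alpha\in(0,1)$ by $(2R_*)^{-3\alpha}=1-\mu/2$. Iterating from $r_0$,
  we get
  \begin{equation}\label{eq:decay}
    \osc_{\tilde Q_r(z_1)}f\le Cr^{3\alpha}
    \qquad\text{for }z_1\in U\text{ and }0<r\le r_0 .
  \end{equation}

  Let $z=(t,x,v)$ and $z'=(t',x',v')$ be distinct Lebesgue points of $f$
  in $U$, with $t'\le t$. Define $r$ by
  \[
    r^3=2(1+|v_0|+R_1)\,|z-z'| .
  \]
  Suppose first that $r\le r_0$. Choose $0<s<|z-z'|$ so small that
  $z_1=(t+s,x,v)$ belongs to $U$. Since $r^3\le r^2\le r$, both $z$ and
  $z'$ lie in the open set $\tilde Q_r(z_1)$, and \eqref{eq:decay} gives
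  \[
    |f(z)-f(z')|\le C|z-z'|^\alpha .
  \]
  If $r>r_0$, the same inequality follows from $|f|\le C$. Almost every
  point of $U$ is a Lebesgue point, so $f$ agrees almost everywhere with
  a function whose $C^\alpha(U)$ norm is at most $C$.
\end{proof}

\end{document}
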